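# Rationality of Fano threefolds with canonical Gorenstein singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the rationality problem for Fano 3-folds with canonical Gorenstein singularities of degree at least 8, except for double Veronese cones. A non-rational 3-fold of this kind is birational to a smooth cubic, a smooth quartic double solid, a smooth Gushel–Mukai 3-fold, or a conic bundle of one of five explicit types. Rationality of these conic bundles is decided by curves of degree at most 4 on the base. In degrees 4 and 6 we reduce the problem for anticanonically embedded 3-folds to factorial terminal 3-folds and fibrations into cubic surfaces. We also determine which hyperelliptic and trigonal families contain non-rational 3-folds.

## § 1. Introduction

Let $X$ be a complex Fano 3-fold with canonical Gorenstein singularities. We call $-K_X^3$ its degree, so that $h^0(-K_X)=-\frac12K_X^3+3$. We study when $X$ is rational. We are interested in every such $X$, with no generality assumption and no further restriction on its singularities or class group.

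Three steps have already been made. The first concerns smooth 3-folds and follows from their classification (see [11], [2]).

**Theorem 1.1.** *A non-rational smooth Fano 3-fold of degree at least 10 is birational to a smooth cubic 3-fold or is one of the following.*

1. *A quartic double solid $V_2$.*
2. *A Gushel–Mukai 3-fold $V_{10}$, that is, a Fano 3-fold of degree 10 and Picard rank 1.*
3. *A conic bundle over $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$ whose degeneration curve has degree 6 or bidegree $(4,4)$ respectively.*

All smooth cubics and all smooth 3-folds $V_2$ and $V_{10}$ are non-rational (see [8], [27] and [5] respectively).

The second step describes the 3-folds that are not cut out by quadrics (see [12] and [23], Theorems 1.4–1.6). We keep the notation of [23].

**Theorem 1.2.** *Let $X$ be a Fano 3-fold with canonical Gorenstein singularities. If $|-K_X|$ has base points, then $X$ belongs to one of the families $B_1,B_2,B_3,B_4^m$. If it is free but not very ample, then $X$ belongs to one of the hyperelliptic families $H_1,\dots,H_{47}$. If it is very ample, then $X$ is an intersection of quadrics or belongs to one of the trigonal families $T_1,\dots,T_{69}$.*

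The family $H_1$ consists of double Veronese cones, that is, sextics in $\mathbb P(1^3,2,3)$. They have degree 8.

The third step is the rationality criterion for conic bundles.

**Theorem 1.3.** *Let $Y\to Z$ be a standard conic bundle over a rational surface, with degeneration curve $\Delta$.*

1. *If $|2K_Z+\Delta|\ne\varnothing$, then $Y$ is non-rational.*
2. *If $|2K_Z+\Delta|=\varnothing$, then $Y$ is rational, unless it is fibrewise birational to the conic bundle given by a plane quintic with an odd theta-characteristic. In that case it is birational to a smooth cubic 3-fold.*

Assertion 2 is due to Iskovskikh (see [10], [21]). Assertion 1 was conjectured by Shokurov, who proved it for minimal $Z$ in [26]. It was recently proved in general by Cavenaghi, Katzarkov, Pomerleano and Zhang [6].

For singular Fano 3-folds, the paper [23] proves rationality or general non-rationality in most of the families $H_i$ and $T_j$. In the terminal case, Prokhorov [22] found the non-rational hyperelliptic and trigonal 3-folds, and the non-rational 3-folds of degree at least 8 with $\operatorname{rk}\operatorname{Pic}=1$ and $\operatorname{rk}\operatorname{Cl}\leqslant2$. Nodal quartic double solids were studied in [7], and non-factorial terminal quartics in [13].

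Our main result is the following. The ramification curve of a conic bundle is defined in § 2.

**Theorem 1.4.** *Let $X$ be a Fano 3-fold with canonical Gorenstein singularities. Suppose that $-K_X^3\geqslant8$ and $X$ is not a double Veronese cone. Then $X$ is rational or birational to one of the following 3-folds.*

1. *A smooth cubic.*
2. *A smooth 3-fold $V_2$.*
3. *A smooth 3-fold $V_{10}$.*
4. *A conic bundle over a surface $Z$ with ramification curve $\Delta$, where one of the following holds:*
   - *$(C_1)$ $Z=\mathbb P^2$ and $\deg\Delta\leqslant7$;*
   - *$(C_2)$ $Z=\mathbb P^1\times\mathbb P^1$ and $\Delta$ has bidegree at most $(4,6)$;*
   - *$(C_3)$ $Z=\mathbb P(1,1,2)$ and $\deg\Delta\leqslant10$;*
   - *$(C_4)$ $Z=\mathbb P(1,1,3)$ and $\deg\Delta\leqslant12$;*
   - *$(C_5)$ $Z=\mathbb P(1,1,4)$ and $\deg\Delta\leqslant16$.*

*If, moreover, $-K_X$ is very ample and $X$ has a non-cDV point, then $X$ is rational.*

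**Remark 1.5.** The proof is constructive, and it decides the rationality of any given $X$. In the cases $(C_1)$–$(C_5)$, the divisor $2K_Z+\Delta$ has degree at most $1$, $(0,2)$, $2$, $2$, $4$ respectively. The singularities of $Z$ and $\Delta$ impose explicit linear conditions on curves of this degree (Remark 2.3). If some curve satisfies them, then $X$ is non-rational. If none does, then Theorem 1.3, 2 applies.

Neither the Fano condition nor the restriction on singularities is essential.

**Corollary 1.6.** *Let $X$ be a normal projective 3-fold with a rationally connected resolution. Suppose that $h^0(-K_X)\geqslant8$ and the anticanonical map is generically finite. Then $X$ is rational or birational to one of the 3-folds listed in Theorem 1.4.*

In lower degrees we obtain the following result.

**Theorem 1.7.** *Let $X$ be a quartic in $\mathbb P^4$ or a complete intersection of a quadric and a cubic in $\mathbb P^5$, with canonical singularities. Then $X$ is birational to a conic bundle, to a smooth 3-fold $V_2$ or $V_{10}$, or to one of the following 3-folds with cDV singularities.*

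1. *A factorial terminal quartic.*
2. *A quartic containing a plane.*
3. *A factorial terminal complete intersection of a quadric and a cubic.*
4. *A complete intersection of a cubic and a quadric of rank 3 or 4.*

Finally, we complete Proposition 1.10 of [23].

**Theorem 1.8.** *Very general 3-folds $H_i$ and $T_j$ are non-rational for*
$$i\in\{1,\dots,7,10,11,12,17,18,24\},\qquad j\in\{1,2,3,4,6,7,8,9,15,16,25\}.$$
*For all other $i$ and $j$, every 3-fold $H_i$ or $T_j$ is rational.*

**Remark 1.9.** The family $T_{25}$ is listed as rational in [23], Propositions 1.10 and 5.11. This has to be corrected (see Remark 6.1).

**Remark 1.10.** We do not solve the rationality problem in all degrees. We give no criterion for individual 3-folds of the four classes in Theorem 1.7, or of the families $H_1,H_2,H_3,H_5,H_{10},B_1,B_2$. All our proofs of non-rationality rest on Theorem 1.3.

We use several known techniques: Fano's projections, the adjunction theory of [4], [17] and [24], Alexeev's passage to Gorenstein models [1], and the Minimal Model Program for weak Fano 3-folds as in [20] and [13].

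Section 2 contains the general tools. In § 3 we treat hyperelliptic and trigonal 3-folds. In §§ 4 and 5 we prove Theorems 1.4 and 1.7, and in § 6 we prove Theorem 1.8.

## § 2. Preliminaries

All varieties are defined over $\mathbb C$. Fano 3-folds with canonical singularities are rationally connected.

**Lemma 2.1.** *A rationally connected 3-fold is rational if it is birational to one of the following:*

1. *a hypersurface in $\mathbb C^4$ whose equation has degree at most 1 in some variable;*
2. *a fibration over a surface whose generic fibre is a line or a degenerate conic;*
3. *a fibration over a curve whose generic fibre is a plane or a quadric surface.*

*Proof.* Each of these 3-folds is birational to $\mathbb P^1\times S$ for some surface $S$. In cases 2 and 3 one first takes the Stein factorization, and in case 3 one uses Tsen's theorem. The surface $S$ is rationally connected, hence rational. ∎

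By a *conic bundle* over a normal projective rational surface $Z$ we mean a 3-fold $Y$ with a dominant rational map to $Z$ whose generic fibre is birational to a smooth conic. Its *ramification curve* $\Delta_Z$ is the union of the curves along which the Brauer class of this conic has non-trivial residue.

Suppose that the conic is $ax^2+by^2+cz^2=0$, where $a$ and $b$ are units along a curve $\Gamma$. If $c$ has even order along $\Gamma$, the residue is trivial. If the order is odd, the residue is the square class of $-ab|_\Gamma$. In particular, for a conic bundle given by a quadratic form on $Z$, the curve $\Delta_Z$ lies in the zero locus of the determinant of the form.

**Lemma 2.2.** *Let $Y$ be a conic bundle over $Z$.*

1. *Suppose that $Z$ is smooth and $\Delta_1\subset\Delta_Z$ is a curve with no points of multiplicity greater than 2. If $|2K_Z+\Delta_1|\ne\varnothing$, then $Y$ is non-rational.*
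2. *If $|2K_Z+\Delta_Z|=\varnothing$, then the conclusion of Theorem 1.3, 2 holds for $Y$.*

*Proof.* By [25], there is a birational morphism $g\colon Z'\to Z$ such that $Y$ is fibrewise birational to a standard conic bundle over $Z'$. Its degeneration curve is $\Delta_{Z'}$. Since $g_*(2K_{Z'}+\Delta_{Z'})=2K_Z+\Delta_Z$, we get assertion 2.

In assertion 1 the morphism $g$ is a composite of blow ups, and all proper transforms of $\Delta_1$ have multiplicities at most 2. Hence $2K_{Z'}+\Delta_{Z'}\geqslant g^*(2K_Z+\Delta_1)$, and Theorem 1.3 applies. ∎

**Remark 2.3.** Lemma 2.2 can be applied to every conic bundle. Resolve the singularities of $Z$, and then blow up points of multiplicity at least 3 of the ramification curve as long as there are any. The process stops, because each such point is a centre of the minimal embedded resolution of the initial curve.

Let $g\colon Z'\to Z$ be one of these blow ups, with centre of multiplicity $m$ and exceptional curve $E$. Put $\varepsilon=1$ if $E\subset\Delta_{Z'}$, and $\varepsilon=0$ otherwise. Then
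$$2K_{Z'}+\Delta_{Z'}=g^*(2K_Z+\Delta_Z)-(m-\varepsilon-2)E .$$
This gives the linear conditions mentioned in Remark 1.5.

The following result is proved in [24] (see also [4]). For its Gorenstein part see [11].

**Theorem 2.4.** *Let $Y$ be a Fano 3-fold with terminal singularities. Suppose that $-K_Y\equiv\lambda M$, where $M$ is Cartier and $\lambda>1$. Then $Y$ is one of the following:*

1. *$\mathbb P^3$, a quadric or $\mathbb P(1^3,2)$;*
2. *a del Pezzo 3-fold of degree $M^3=h^0(M)-2$;*
3. *a cubic in $\mathbb P(1^4,2)$, or a quartic in $\mathbb P(1^3,2,k)$ with $k=2,3$;*
4. *a sextic in $\mathbb P(1,1,2,3,k)$ with $2\leqslant k\leqslant6$, where $M=\mathcal O(k)$.*

Terminal del Pezzo 3-folds of degree at least 4 are rational. So are the 3-folds in case 3 and those in case 4 with $k\geqslant3$, since their equations are linear in one variable after a linear change of coordinates.

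The next proposition is essentially contained in [17]. We include a proof for the form in which we need it.

**Proposition 2.5.** *Let $Y$ be a smooth projective rationally connected 3-fold, and $|M|$ a free linear system whose image has dimension at least 2. Then the $(K_Y+M)$-Minimal Model Program stays among terminal 3-folds on which the transform of $M$ is a nef Cartier divisor.*

*Suppose also that $K_Y+M$ is not pseudo-effective and $h^0(M)\geqslant4$. Then one of the following holds.*

1. *$Y$ is rational.*
2. *The image of $|M|$ is a surface, and $Y$ is a conic bundle.*
3. *$h^0(M)\leqslant5$, and $Y$ is birational to a cubic, a quartic in $\mathbb P(1^4,2)$ or a sextic in $\mathbb P(1,1,2,2,3)$.*

*Proof.* We show that every step preserves the following properties: $Y$ is terminal and $\mathbb Q$-factorial, the transform of $|M|$ has finite base locus, and its general member $S$ is a smooth surface in the smooth locus of $Y$. They imply that $M$ is nef and Cartier.

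Let $R$ be an extremal ray of birational type with $(K_Y+M)\cdot R<0$, and let $f\colon Y\to Y'$ be its contraction. Then $K_Y\cdot R<0$, so this is a step of the usual Minimal Model Program.

Suppose that $M\cdot R=0$. Then $S$ contains every fibre of $f$ that it meets. If $f$ is small or contracts a divisor to a point, then $S$ misses the exceptional locus. If $f$ contracts a divisor to a curve, then $S$ contains only general non-trivial fibres. They are $(-1)$-curves on $S$, and $Y'$ is smooth at their images. In both cases the properties are preserved.

Suppose that $M\cdot R>0$. Then $-K_Y\cdot C>1$ for all contracted curves $C$. By [18, (2.3.2)], $f$ contracts a divisor $E$ to a point $O$. The curve $S\cap E$ is connected and contractible, and $K_S$ is negative on its components. Hence it is a single $(-1)$-curve. We have $R^1f_*\mathcal O_Y(-S)=0$ by the vanishing theorem. Thus $S'=f(S)$ is normal, and therefore smooth.

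Consider the local index one cover of $S'$ at $O$. The preimage of $S'$ is a Cartier divisor on a Cohen–Macaulay 3-fold, so it stays connected after removing the point over $O$. It is étale over the punctured germ of $S'$, which is simply connected. Hence the cover is trivial. So $S'$ is Cartier and $Y'$ is smooth at $O$. This proves the first assertion.

If $K_Y+M$ is not pseudo-effective, the program ends with a Mori fibre space $Y'\to B$ on which $-(K_{Y'}+M')$ is relatively ample. Let $F$ be a general fibre.

If $F$ is a curve, then $M'\cdot F$ equals 1 or 0, and we get case 1 or 2 respectively. If $F$ is a surface, then $M'|_F\ne0$ because $|M|$ is not composed with a pencil. Thus $-K_F\equiv\lambda M'|_F$ with $\lambda>1$. So $F$ is a plane or a quadric, and $Y$ is rational. If $B$ is a point, we apply Theorem 2.4 together with $h^0(M')\geqslant h^0(M)\geqslant4$. ∎

**Lemma 2.6.** *Let $g\colon Y\to X$ be a resolution of a normal projective variety, and $G$ a pseudo-effective divisor on $Y$ with $g_*G\leqslant0$. Then $G$ is effective and $g$-exceptional.*

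*Proof.* Write $G=G_+-G_-$, where $G_\pm$ are effective and have no common components. The divisor $G_+$ is exceptional, so it equals the negative part $N_\sigma(G_+)$ of its divisorial Zariski decomposition ([19], Chapter III). Hence $G_+\leqslant N_\sigma(G)+G_-$, and so $G_+\leqslant N_\sigma(G)$. Thus $-G_-=G-G_+$ is pseudo-effective, which gives $G_-=0$. ∎

The following argument goes back to [1].

**Corollary 2.7.** *Let $X$ be a normal projective 3-fold with a rationally connected resolution. Suppose that $h^0(-K_X)\geqslant6$ and the anticanonical map is generically finite. Then $X$ is rational or birational to a Fano 3-fold $X_1$ with canonical Gorenstein singularities such that $|-K_{X_1}|$ contains the transform of the movable part of $|-K_X|$.*

*Proof.* Take a resolution $g\colon Y\to X$ on which the movable part of $|-K_X|$ becomes a free system $|M|$. Then $K_Y+M\sim G$ with $g_*G\leqslant0$. If $G$ is not pseudo-effective, then $X$ is rational by Proposition 2.5.

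Otherwise $G$ is effective and exceptional by Lemma 2.6. The program of Proposition 2.5 then ends with a 3-fold $Y'$ on which $K_{Y'}+M'$ is nef, effective and of Iitaka dimension 0. By log abundance [14] we have $-K_{Y'}\sim M'$. This divisor is Cartier, nef and big. We take $X_1$ to be the anticanonical model of $Y'$. ∎

## § 3. Hyperelliptic and trigonal 3-folds

By [23], a 3-fold $H_i$ with $i\geqslant4$ is birational to a double covering $w^2=\Phi$ of a scroll $\mathbb F(d_1,d_2,d_3)$. A 3-fold $T_j$ with $j\geqslant4$ is birational to a divisor $\Psi=0$ in a scroll $\mathbb F(d_1,d_2,d_3,d_4)$.

Here $d_1\geqslant d_2\geqslant\dots\geqslant0$, and $\Phi$ and $\Psi$ are forms of degrees 4 and 3 in the fibre coordinates $x_k$. Put $d=\sum d_k$. The coefficient of $\prod x_k^{a_k}$ is a form in $t_1,t_2$ of degree
$$\sum a_kd_k+4-2d\ \text{ in }\Phi,\qquad \sum a_kd_k+2-d\ \text{ in }\Psi. \tag{3.1}$$
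It is zero if this degree is negative.

Put $x_1=1$, and give $t_1,t_2$ weight 1 and $x_k$ weight $d_1-d_k$. Then $\Phi$ and $\Psi$ become quasi-homogeneous of degrees $4d_1+4-2d$ and $3d_1+2-d$. In this section the coefficients are arbitrary.

**Lemma 3.1.** *Every 3-fold $H_i$ or $T_j$ whose number is not listed in Theorem 1.8 is rational.*

*Proof.* We use Lemma 2.1 throughout.

In the hyperelliptic case, suppose that $d_1\geqslant3$ and $d_2\geqslant2$. The coefficient of $x_1^2x_3^2$ has degree $4-2d_2\leqslant0$. Every other monomial divisible by $x_3^2$ has a coefficient of degree at most $4-d_1-d_2<0$. So, for $x_1=1$, the equation is
$$w^2-\gamma^2x_3^2=Bx_3+C,$$
where $\gamma\in\mathbb C$ and $B,C$ do not involve $x_3$. The substitution $w=u+\gamma x_3$ makes it linear in $x_3$.

Only $H_8$ and $H_9$ remain. The equation of $H_8$ is a quadric in $t_1,t_2,x_3,w$ over $\mathbb C(x_2)$. The equation of $H_9$ does not involve $t_1,t_2$.

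In the trigonal case, the coefficient of a monomial divisible by $x_4^2$ has degree at most $2+d_4-d_2-d_3$. So $\Psi$ is linear in $x_4$ if $d_2+d_3-d_4\geqslant3$. The numbers that remain are
$$j\in\{5,11,14,17,19,26,28,36,45\}.$$
For $j=5$ and $j=14$ the equation has degree at most 1 in $t_1,t_2$. For $j=11$ it is a quadric in $t_1,t_2,x_3,x_4$ over $\mathbb C(x_2)$.

In the other six cases we have $d_1\geqslant3$, $d_2=2$ and $d_3=d_4$. By (3.1), the part of $\Psi$ of degree at least 2 in $x_3,x_4$ is $x_1q(x_3,x_4)$, where $q$ has constant coefficients. A linear change of $x_3,x_4$ makes $\Psi$ linear in $x_4$. ∎

**Lemma 3.2.** *Let $X$ belong to one of the families in Table 1. Then $X$ is rational, or birational to a smooth 3-fold $V_2$ (in the second row only), or a conic bundle over $Z$ given by a quadratic form whose determinant $\delta$ has the degree shown. The same holds for every rationally connected hypersurface of the types in the second column.*

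**Table 1**

| Family | Birational model | $Z$ | $\deg\delta$ | $\deg(2K_Z+\delta)$ |
|---|---|---|---|---|
| $H_4$ | – | $\mathbb P^2$ | 8 | 2 |
| $H_6,\ T_7$ | $X_4\subset\mathbb P(1^4,2)$ | $\mathbb P^2$ | 6 | 0 |
| $H_7$ | – | $\mathbb P^1\times\mathbb P^1$ | $(4,6)$ | $(0,2)$ |
| $H_{11}$ | $X_8\subset\mathbb P(1,1,2,3,4)$ | $\mathbb P(1,1,2)$ | 10 | 2 |
| $H_{18}$ | $X_{10}\subset\mathbb P(1,1,3,4,5)$ | $\mathbb P(1,1,3)$ | 12 | 2 |
| $H_{24}$ | $X_{12}\subset\mathbb P(1,1,4,5,6)$ | $\mathbb P(1,1,4)$ | 14 | 2 |
| $H_{12},\ T_{16}$ | $X_6\subset\mathbb P(1,1,2,2,3)$ | $\mathbb P(1,1,2)$ | 8 | 0 |
| $H_{17}$ | $X_{12}\subset\mathbb P(1,1,4,4,6)$ | $\mathbb P(1,1,4)$ | 16 | 4 |
| $T_3,\ T_6$ | $X_5\subset\mathbb P(1^3,2,2)$ | $\mathbb P^2$ | 7 | 1 |
| $T_{15}$ | $X_7\subset\mathbb P(1,1,2,3,3)$ | $\mathbb P(1,1,2)$ | 9 | 1 |
| $T_{25}$ | $X_9\subset\mathbb P(1,1,3,4,4)$ | $\mathbb P(1,1,3)$ | 11 | 1 |
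| $T_4$ | – | $\mathbb P^2$ | 7 | 1 |
| $T_9$ | – | $\mathbb P^1\times\mathbb P^1$ | $(4,5)$ | $(0,1)$ |

*Proof.* The 3-fold $T_3$ is a quintic in $\mathbb P(1^3,2,2)$ by [23]. The other models are obtained by putting $x_1=1$. In each case we exhibit a quadratic form over $Z$. If its determinant is identically zero, then $X$ is rational by Lemma 2.1. Subscripts below denote degrees.

*A quartic in $\mathbb P(1^4,2)$.* If the variable $w$ of weight 2 does not appear squared, then $X$ is rational. Otherwise we can write the equation as $w^2=f_4$. If the surface $f_4=0$ is smooth, we get a smooth 3-fold $V_2$. If it is singular, we move a singular point to $(0:0:0:1)$ and get $w^2=A_2y^2+B_3y+C_4$ over $\mathbb P^2$. The determinant has degree 6.

*A hypersurface of degree $2n+4$ in $\mathbb P(1,1,n,n+1,n+2)$, where $n=2,3,4$.* As above, we may assume that $w^2$ appears. The equation is then
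$$w^2=A_2x_3^2+B_{n+3}x_3+C_{2n+4}$$
over $\mathbb P(1,1,n)$, and $\deg\delta=2n+6$.

*A hypersurface of degree $3n$ in $\mathbb P(1,1,n,n,3n/2)$, where $n=2,4$.* Again we may assume that $w^2$ appears. The part of degree 3 in $x_2,x_3$ has constant coefficients, so a linear change removes $x_3^3$. We get
$$w^2=A_nx_3^2+B_{2n}x_3+C_{3n},$$
and $\deg\delta=4n$.

*A hypersurface of degree $2n+3$ in $\mathbb P(1,1,n,n+1,n+1)$, where $n=1,2,3$.* The equation is a quadratic form in $x_3,x_4,1$ over $\mathbb P(1,1,n)$. Its diagonal entries have degrees $1,1,2n+3$, so $\deg\delta=2n+5$.

*The families $H_4$ and $T_4$.* Their equations are quadratic forms in $t_1,t_2,w$ and in $t_1,t_2,x_4$ over the plane with coordinates $x_1,x_2,x_3$. The diagonal entries have degrees $4,4,0$ and $3,3,1$ respectively.

*The families $H_7$ and $T_9$.* Their equations are quadratic forms in $w,x_3,1$ and in $x_3,x_4,1$ over $\mathbb P^1\times\mathbb P^1$ with coordinates $(t_1:t_2)$, $(x_1:x_2)$. The diagonal entries have bidegrees $(0,0),(0,2),(4,4)$ and $(0,1),(0,1),(4,3)$ respectively. ∎

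**Corollary 3.3.** *The first assertion of Theorem 1.4 holds unless $-K_X$ is very ample and $X$ is an intersection of quadrics.*

*Proof.* The families $H_2,\dots,H_5$, $H_{10}$, $T_1$, $T_2$, $B_1$, $B_2$, $B_3$ have degree at most 6, and $H_1$ is excluded.

Putting $x_1=1$ shows that a 3-fold $T_8$ is birational to a cubic in $\mathbb P^4$. If this cubic is singular, it is rational by Lemma 2.1. All other hyperelliptic and trigonal families are covered by Lemmas 3.1 and 3.2.

Finally, $B_4^m$ has degree $2m-2$, so $m\geqslant5$. By [12] it is birational to a double covering $w^2=\Phi$ of $\mathbb F(m,m-4,0)$ of the form (3.1). This is the equation of $H_{24}$ when $m=5$. For $m\geqslant6$ it defines a rational 3-fold by the proof of Lemma 3.1. ∎

## § 4. Proof of Theorem 1.4

**Proposition 4.1.** *Let $X$ be an anticanonically embedded Fano 3-fold with canonical Gorenstein singularities, and let $P\in X$ be a non-cDV point. Then $X$ is birational to a conic bundle or a smooth 3-fold $V_2$. If $-K_X^3\geqslant8$, then $X$ is rational.*

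*Proof.* Take a resolution $g\colon Y\to X$ on which the system of hyperplane sections through $P$ becomes free, and let $M$ be its class. Then $K_Y+M\sim\sum a_iE_i$, where the divisors $E_i$ are exceptional.

A general section $S$ through $P$ is a normal Gorenstein surface. If all $a_i$ were non-negative, then $S$ would have Du Val singularities by adjunction, and $P$ would be a cDV point. So some $a_i$ is negative. By Lemma 2.6, $K_Y+M$ is not pseudo-effective.

We have $h^0(M)\geqslant-\frac12K_X^3+2\geqslant4$. The projection from $P$ is generically finite unless $X$ is a cone, and a cone is rational by Lemma 2.1. Now Proposition 2.5 shows that $X$ is rational if $-K_X^3\geqslant8$. The first assertion follows from Proposition 2.5 and Lemma 3.2, since rational 3-folds and cubics are conic bundles. ∎

**Remark 4.2.** The bound 8 is sharp. Intersect a cone in $\mathbb P^5$ over a smooth cubic 3-fold with a general quadric through its vertex. The resulting Fano 3-fold has degree 6 and a canonical non-cDV point, and it is birational to the cubic.

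The next construction is classical for smooth 3-folds (see [3]).

**Lemma 4.3.** *Let $X\subset\mathbb P^6$ be a complete intersection of three quadrics with canonical singularities. Then $X$ is rational or a conic bundle of type $(C_1)$.*

*Proof.* Every intersection of three quadrics in $\mathbb P^6$ contains a line. So we can write the equations of $X$ as
$$x_0L_k(y)+x_1N_k(y)+q_k(y)=0,\qquad k=1,2,3,$$
where $y=(y_0,\dots,y_4)$, the forms $L_k,N_k$ are linear, and the $q_k$ are quadratic. The fibres of the projection $X\dashrightarrow\mathbb P^4$ are linear. If the $3\times2$ matrix $(L_k,N_k)$ has rank at most 1 on $X$, they have positive dimension, and $X$ is rational.

Otherwise, let $X^0\subset X$ be the open set where the rank is 2. Define $W\subset\mathbb P^2\times\mathbb P^4$ by
$$\sum\lambda_kL_k(y)=\sum\lambda_kN_k(y)=\sum\lambda_kq_k(y)=0 .$$
At a point $y$ of rank 2, the first two equations determine $\lambda$. The third one says that the equations of $X$ can be solved for $x_0,x_1$, and the solution is unique. Hence $X^0$ is isomorphic to an open subset of $W$.

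Every fibre of $W\to\mathbb P^2$ is a linear space or a quadric. By Lemma 2.1, $X$ is rational unless $X^0$ dominates $\mathbb P^2$ and the generic fibre is a smooth conic. In that case, the fibre over $\lambda$ is a smooth conic exactly when the corresponding quadric in $\mathbb P^6$ is non-degenerate. So the ramification curve lies in the zero locus of a non-zero $7\times7$ determinant with linear entries. ∎

**Lemma 4.4.** *Let $X$ be an anticanonically embedded Fano 3-fold with canonical Gorenstein singularities which is an intersection of quadrics. Let $P$ be a singular cDV point of $X$. Then $X$ is birational to a Fano 3-fold $X_1$ with canonical Gorenstein singularities, of degree $-K_X^3-2$, whose anticanonical map is birational.*

*Proof.* Let $\pi\colon X'\to X$ be the blow up of $P$, and $E$ the exceptional Cartier divisor. Since $P$ is a hypersurface double point, $X'$ is Gorenstein and $-K_{X'}=\pi^*(-K_X)-E$. This divisor is free, and $-K_{X'}^3=-K_X^3-2$.

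A general hyperplane section $S$ through $P$ has Du Val singularities. The divisor $S'=\pi^*S-E$ is the blow up of $S$ at $P$, so it is normal. It meets every component of $E$ in a curve. Hence $X'$ is smooth in codimension 1, and so it is normal.

The pair $(X,S)$ is canonical by [16], Theorem 7.9. Since $K_{X'}+S'=\pi^*(K_X+S)$, the singularities of $X'$ are canonical. Let $X_1$ be the anticanonical model of $X'$.

A line that passes through $P$ and two other points of $X$ lies in $X$, because $X$ is cut out by quadrics. The 3-fold $X$ is not a cone with vertex $P$, since its multiplicity there is 2. Thus the projection from $P$ is birational, and so is the anticanonical map of $X_1$. ∎

*Proof of Theorem 1.4.* The last assertion is contained in Proposition 4.1. We prove the first one by induction on the degree. By Corollary 3.3, we may assume that $X$ is an anticanonically embedded intersection of quadrics.

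If $-K_X^3=8$, then $X$ is a complete intersection of three quadrics, and Lemma 4.3 applies.

Let $-K_X^3\geqslant10$. If $X$ is smooth, we use Theorem 1.1. If it has a non-cDV point, we use Proposition 4.1. Otherwise Lemma 4.4 gives a 3-fold $X_1$ of degree $-K_X^3-2\geqslant8$. It is not a double Veronese cone, because its anticanonical map is birational. So the induction hypothesis applies to $X_1$. ∎

*Proof of Corollary 1.6.* If $X$ is non-rational, the 3-fold $X_1$ of Corollary 2.7 has degree at least 10. We apply Theorem 1.4 to it. ∎

## § 5. Proof of Theorem 1.7

Throughout this section, $X$ is an anticanonically embedded Fano 3-fold of degree 4 or 6 with canonical singularities. We assume that it is not birational to a conic bundle or to a smooth 3-fold $V_2$ or $V_{10}$. In particular, $X$ is non-rational. By Proposition 4.1 it has only cDV points.

**Lemma 5.1.** *The 3-fold $X$ is not singular along a line. If $-K_X^3=6$, then $X$ contains no planes.*

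*Proof.* Suppose that $X$ has degree 6 and contains a plane $y_1=y_2=y_3=0$. Its equations are $\sum y_kL_k=\sum y_kq_k=0$, with $L_k$ linear and $q_k$ quadratic. Each fibre of the projection from the plane is then cut out in $\mathbb C^3$ by one linear and one quadratic equation. So $X$ is rational or a conic bundle. The same argument applies to the projection of a quartic from a line in its singular locus.

Suppose that $X$ has degree 6 and is singular along a line $\ell$. The image of the projection from $\ell$ has dimension at least 2, since otherwise $X$ is fibred into planes. Let $M$ be the class of the transform of the hyperplane sections through $\ell$, on a resolution $Y$ where they form a free system. Then $h^0(M)\geqslant4$.

There is a crepant divisor over $\ell$. So $K_Y+M$ is equivalent to an exceptional divisor with a negative coefficient, and it is not pseudo-effective by Lemma 2.6. Proposition 2.5 and Lemma 3.2 now contradict our assumption on $X$. ∎

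**Lemma 5.2.** *Suppose that $X$ is not one of the 3-folds 1–4 in Theorem 1.7. Then $X$ is birational to a Fano 3-fold of larger degree with canonical Gorenstein singularities whose anticanonical map is birational.*

*Proof.* By the hypothesis and Lemma 5.1, $X$ contains no planes and is not singular along a line. Let $W\to X$ be a $\mathbb Q$-factorial terminal modification. Then $W$ is Gorenstein, and hence factorial [9]. Since $X$ is not both factorial and terminal, we have $\operatorname{rk}\operatorname{Pic}(W)\geqslant2$. Let $f\colon W\to W'$ be the contraction of a $K_W$-negative extremal ray. Then $W'$ is not a point. It is not a surface, since $X$ is not a conic bundle.

Suppose that $W'$ is a curve. The system $|-K_W|$ is birational on a general fibre $F$, so $K_F^2\geqslant3$. If $K_F^2\geqslant5$, then $W$ is rational. If $K_F^2=4$, we blow up a general rational point of the generic fibre. This gives a cubic surface with a line, so $W$ is a conic bundle. (For these facts see [23], Theorems 2.23–2.25.) Thus $K_F^2=3$, and $X$ contains an irreducible cubic surface spanning a $\mathbb P^3$.

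If $X$ is a quartic, the residual surface in this $\mathbb P^3$ is a plane. If $X$ has degree 6, this $\mathbb P^3$ lies in the quadric, which therefore has rank at most 4. Both cases are excluded.

Hence $f$ contracts a divisor $E$. We claim that $(-K_W+E)|_E$ has a non-zero section. We use the classification of extremal contractions in [9].

If $f(E)$ is a point, then $E$ is a plane with normal bundle $\mathcal O(-1)$, a quadric with normal bundle $\mathcal O(-1)$, or a plane with normal bundle $\mathcal O(-2)$. In the first two cases $(-K_W+E)|_E$ equals $\mathcal O(1)$ and $\mathcal O$ respectively. The third case does not occur, since $E$ would map to a plane in $X$.

If $C=f(E)$ is a curve, then $W'$ is smooth near $C$, the curve $C$ is a reduced local complete intersection, and $f$ is its blow up. Put
$$e=(-K_W)^2\cdot E=-K_{W'}\cdot C+2-2p_a(C).$$
If $e=1$, then $E$ maps to a plane in $X$. If $e=0$, then $E$ maps to a curve in $\operatorname{Sing}X$. This curve is the image of a fibre of $f$, so it is a line. Therefore $e\geqslant2$. Since $-K_W+E=f^*(-K_{W'})$, the Riemann–Roch theorem on $C$ gives
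$$h^0\bigl((-K_W+E)|_E\bigr)\geqslant-K_{W'}\cdot C+1-p_a(C)=e+p_a(C)-1\geqslant1 .$$
This proves the claim.

We have $H^1(-K_W)=0$ by the vanishing theorem. Hence
$$h^0(-K_{W'})\geqslant h^0(-K_W+E)>h^0(-K_X)\geqslant5 .$$
The anticanonical map of $W'$ is birational, because that of $W$ is. It remains to apply Corollary 2.7 to $W'$. ∎

*Proof of Theorem 1.7.* By our assumption and Theorem 1.4, a 3-fold produced by Lemma 5.2 cannot have degree 8 or more. So if $X$ has degree 6, it is of type 3 or 4.

Let $X$ be a quartic which is not of type 1 or 2. Then Lemma 5.2 gives a 3-fold $X_1$ of degree 6 with birational anticanonical map. In particular, $X_1$ is not hyperelliptic. The system $|-K_{X_1}|$ is free, since $B_3$ is rational and $B_4^4$ is birational to a 3-fold $H_{17}$, which is a conic bundle. Hence $X_1$ is a complete intersection of a quadric and a cubic. By the previous case it is of type 3 or 4. ∎

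## § 6. Rationality and non-rationality

In this section we prove Theorem 1.8. The rationality assertion is Lemma 3.1. Non-rationality for $i\leqslant7$ and for the listed values $j\leqslant9$ is part of [23], Proposition 1.10. Nine families remain.

In a flat proper family with integral fibres, the ruled fibres are parametrized by a countable union of closed subsets ([15], Theorem IV.1.8.3). A ruled conic bundle is rational. So for each family it suffices to find one irreducible equation of the form (3.1) that defines a non-rational conic bundle.

Put $x_1=1$ and $n=d_1-d_2$. We take
$$aw^2+bx_3^2+c=0\qquad\text{or}\qquad ax_4^2+bx_3^2+c=0$$
in the hyperelliptic and the trigonal case respectively. Here $a,b,c$ are general forms in $t_1,t_2,x_2$ on $\mathbb P(1,1,n)$, of the degrees given in Table 2. All the monomials that occur are allowed by (3.1).

Let $\mathbb F_n\to\mathbb P(1,1,n)$ be the minimal resolution, $s$ its exceptional section and $l$ a fibre. Then $2K_{\mathbb F_n}\sim-4s-(2n+4)l$. A general form of degree $m$ defines a general member of the free linear system $|\lfloor m/n\rfloor s+ml|$. Thus the curves defined by $a,b,c$ form, together with $s$, a normal crossing divisor.

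Each component of one of these three curves meets another of the three transversally. The residue along this component has odd order at such a point, so it is non-trivial. Hence all three curves lie in the ramification curve.

In the last four rows of Table 2, the forms $a$ and $b$ depend only on $t_1,t_2$, and $c$ has degree 3 in $x_2$. So $c$ has a pole of order 3 along $s$, and the residue along $s$ is $-ab$. This is a quadratic form in $t_1,t_2$ with two simple zeros. Hence $s$ also lies in the ramification curve in these cases.

Let $\Delta_1$ be the union of the ramified curves that we have found.

**Table 2**

| Family | $n$ | $\deg(a,b,c)$ | $\Delta_1$ | $2K_{\mathbb F_n}+\Delta_1$ |
|---|---|---|---|---|
| $H_{10}$ | 3 | $(0,4,10)$ | $4s+14l$ | $4l$ |
| $H_{11}$ | 2 | $(0,2,8)$ | $5s+10l$ | $s+2l$ |
| $H_{12}$ | 2 | $(0,2,6)$ | $4s+8l$ | $0$ |
| $H_{17}$ | 4 | $(0,4,12)$ | $4s+16l$ | $4l$ |
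| $T_{16}$ | 2 | $(0,2,6)$ | $4s+8l$ | $0$ |
| $H_{18}$ | 3 | $(0,2,10)$ | $4s+12l$ | $2l$ |
| $H_{24}$ | 4 | $(0,2,12)$ | $4s+14l$ | $2l$ |
| $T_{15}$ | 2 | $(1,1,7)$ | $4s+9l$ | $l$ |
| $T_{25}$ | 3 | $(1,1,9)$ | $4s+11l$ | $l$ |

In every row the curve $\Delta_1$ is nodal and $2K_{\mathbb F_n}+\Delta_1$ is effective. By Lemma 2.2, all these conic bundles are non-rational. Thus Theorem 1.8 is proved. ∎

**Remark 6.1.** The proof of Proposition 5.11 in [23] uses the same conic bundle on $T_{25}$, over $\mathbb F_3$. It asserts that the degeneration curve has intersection number 1 with a section disjoint from $s$. By Table 1 this number is 11, so the argument for rationality given there does not apply.

## References

1. V. Alexeev, General elephants of $\mathbb Q$-Fano 3-folds, *Compositio Math.* 91 (1994).
2. A. Alzati, M. Bertolini, On the rationality of Fano 3-folds with $B_2\geqslant2$, *Matematiche (Catania)* 47 (1992).
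3. A. Beauville, Variétés de Prym et jacobiennes intermédiaires, *Ann. Sci. École Norm. Sup.* 10 (1977).
4. F. Campana, H. Flenner, Projective threefolds containing a smooth rational surface with ample normal bundle, *J. reine angew. Math.* 440 (1993).
5. L. Carazolli, L. F. Cavenaghi, L. Katzarkov, M. Kontsevich, P. A. Muniz Martins, A quantum connection approach to rationality, arXiv:2610.06669.
6. L. F. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, An atomic approach to Shokurov's conic-bundle conjecture, arXiv:2610.41174.
7. I. Cheltsov, V. Przyjalkowski, C. Shramov, Which quartic double solids are rational?, *J. Algebraic Geom.* 28 (2019).
8. C. H. Clemens, P. A. Griffiths, The intermediate Jacobian of the cubic threefold, *Ann. of Math.* 95 (1972).
9. S. Cutkosky, Elementary contractions of Gorenstein threefolds, *Math. Ann.* 280 (1988).
10. V. A. Iskovskikh, On the rationality problem for conic bundles, *Duke Math. J.* 54 (1987).
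11. V. A. Iskovskikh, Yu. G. Prokhorov, *Fano varieties*, Encyclopaedia Math. Sci. 47, Springer, 1999.
12. P. Jahnke, I. Radloff, Gorenstein Fano threefolds with base points in the anticanonical system, *Compositio Math.* 142 (2006).
13. A.-S. Kaloghiros, A classification of terminal quartic 3-folds and applications to rationality questions, *Math. Ann.* 354 (2012).
14. S. Keel, K. Matsuki, J. McKernan, Log abundance theorem for threefolds, *Duke Math. J.* 75 (1994).
15. J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.
16. J. Kollár, Singularities of pairs, *Proc. Sympos. Pure Math.* 62, Part 1 (1997).
17. M. Mella, #-minimal models of uniruled 3-folds, *Math. Z.* 242 (2002).
18. S. Mori, Flip theorem and the existence of minimal models for 3-folds, *J. Amer. Math. Soc.* 1 (1988).
19. N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14, 2004.
20. Yu. G. Prokhorov, On the degree of Fano threefolds with canonical Gorenstein singularities, *Sb. Math.* 196 (2005).
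21. Yu. G. Prokhorov, The rationality problem for conic bundles, *Russian Math. Surveys* 73 (2018).
22. Yu. G. Prokhorov, Rationality of Fano threefolds with terminal Gorenstein singularities, I, *Proc. Steklov Inst. Math.* 307 (2019); II, *Rend. Circ. Mat. Palermo* 72 (2023).
23. V. V. Przyjalkowski, I. A. Cheltsov, K. A. Shramov, Hyperelliptic and trigonal Fano threefolds, *Izv. Math.* 69 (2005).
24. T. Sano, Classification of non-Gorenstein $\mathbb Q$-Fano $d$-folds of Fano index greater than $d-2$, *Nagoya Math. J.* 142 (1996).
25. V. G. Sarkisov, On conic bundle structures, *Math. USSR-Izv.* 20 (1983).
26. V. V. Shokurov, Prym varieties: theory and applications, *Math. USSR-Izv.* 23 (1984).
27. C. Voisin, Sur la jacobienne intermédiaire du double solide d'indice deux, *Duke Math. J.* 57 (1988).
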